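\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{LAC}{Linear Arboricity Conjecture}

\DeclareMathOperator{\la}{la}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\def\vph{\varphi}

\title{Chordal Graphs Satisfy the Linear Arboricity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{linear arboricity} $\la(G)$ of a graph $G$ is the least number of
forests of paths that partition its edges. Counting at a vertex of maximum
degree gives $\la(G)\ge\ceil{\Delta/2}$. Akiyama, Exoo, and Harary conjectured
that always $\la(G)\le\ceil{(\Delta+1)/2}$. We prove their conjecture for all
chordal graphs. Our recoloring method also yields two results on the chromatic
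index. A split graph is class 2 exactly when it is neighborhood-overfull, and a
graph with treewidth $t$ is class 1 whenever $\Delta\ge t+3\sqrt{t/2}+3$.
\end{abstract}

\section{Introduction and Proof Outline}

A \emph{linear forest} is a graph in which each component is a path. The
\emph{linear arboricity} of a graph $G$, written $\la(G)$, is the least number
of linear forests whose edge sets partition $E(G)$. All of our graphs are finite
and simple, and $\Delta$ is the maximum degree of the graph under discussion. A
linear forest uses at most two edges at each vertex, so
$\la(G)\ge\ceil{\Delta/2}$. Every path has an end, so a regular graph of
positive even degree needs at least one forest more than this. In 1980, Akiyama,
Exoo, and Harary~\cite{AEH} proposed the following analogue of Vizing's Theorem.

\begin{LAC}
Every graph $G$ satisfies $\la(G)\le\ceil{(\Delta+1)/2}$.
\end{LAC}

The conjecture is known for $\Delta\le 6$ and for
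$\Delta\in\{8,10\}$~\cite{AEH,AEH2,EP,Guldan}, and for planar
graphs~\cite{Wu,WuWu}. Alon~\cite{Alon} proved it asymptotically. Lang and
Postle~\cite{LP} reduced the error term to $O(\sqrt\Delta\log^4\Delta)$, and
Christoph et al.~\cite{Christoph} obtained the error term $O(\log|V(G)|)$.
Wdowinski~\cite{Wdowinski}, improving on Chen, Hao, and Yu~\cite{CHY}, proved
the conjecture for $d$-degenerate graphs with $\Delta\ge 4d-2$.

A graph is \emph{chordal} if it has no induced cycle of length at least 4. A
vertex is \emph{simplicial} if its neighbors form a clique, and
Dirac~\cite{Dirac} showed that every chordal graph has such a vertex. The
conjecture holds for complete graphs, by Walecki's classical construction. The
result on degenerate graphs covers chordal graphs whose cliques have size at
most about $\Delta/4$. To our knowledge, the case of general chordal graphs was
open. In this paper we settle it.

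Our approach resembles the proof by Cranston and Rabern~\cite{CR} of the
Hilton--Zhao Conjecture for $\Delta=4$. They delete an edge, color the rest, and
recolor Kempe chains until the coloring extends. Often a chain is useless
because it ends in the wrong place. Their remedy is to offer two chains, since
at most one of them can end there.

Recoloring a two-colored chain can create a cycle in a linear forest, so we
use a different kind of chain. A vertex $w$ \emph{dominates} a
vertex $x\ne w$ if every neighbor of $x$ other than $w$ is adjacent to $w$. In
particular, a simplicial vertex is dominated by each of its neighbors. Our
chains, called \emph{ladders}, alternate between edges at $x$ and edges at $w$.
Exchanges of this type are familiar for complete graphs. They appear as cycle
switches in Latin squares~\cite{Wanless}, and in work on decompositions into
cycles by Hilton~\cite{Hilton} and by Bryant, Horsley, and
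Maenhaut~\cite{BHM}. We use them in place of the Kempe swap in Vizing's fan
argument~\cite{Vizing}.

We now derive the Main Theorem from Lemma~\ref{lem:simplicial}, which we prove
in Section~\ref{sec:red}. That lemma says that a simplicial vertex is reducible
for partitions into $h$ linear forests, provided that $\Delta\le 2h$ and at most
one of its neighbors has degree $2h$.

\begin{mainthm}
Every chordal graph $G$ satisfies $\la(G)\le\ceil{(\Delta+1)/2}$. Moreover,
$\la(G)=\ceil{\Delta/2}$ if $\Delta$ is odd or if no two vertices of degree
$\Delta$ are adjacent.
\end{mainthm}

\begin{proof}
Fix $h\ge1$. We show that $\la(G)\le h$ for every chordal graph $G$ that has
$\Delta\le 2h$ and no two adjacent vertices of degree $2h$. We use induction on
$|V(G)|$. Let $x$ be a simplicial vertex. The graph $G-x$ satisfies the same
hypotheses, so $\la(G-x)\le h$. Since $N(x)$ is a clique, it has at most one
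vertex of degree $2h$. Thus $\la(G)\le h$, by Lemma~\ref{lem:simplicial}.

Taking $h=\ceil{(\Delta+1)/2}$ proves the first statement, and also the second
when $\Delta$ is odd. When $\Delta$ is even and positive, and no two vertices of
degree $\Delta$ are adjacent, take $h=\Delta/2$.
\end{proof}

Ladders can also be combined with Kempe swaps, and in Section~\ref{sec:index} we
use this to prove two results on the chromatic index $\chi'$. A graph is
\emph{class 1} if $\chi'=\Delta$, and \emph{class 2} otherwise. A graph $H$ is
\emph{overfull} if $|E(H)|>\Delta(H)\floor{|V(H)|/2}$. A graph is
\emph{neighborhood-overfull} if the closed neighborhood of some vertex of degree
$\Delta$ induces an overfull graph. Such a graph is class 2.

A graph is \emph{split} if its vertices can be partitioned into a clique and an
independent set. Finding the chromatic index of split graphs is a problem from
Johnson's 1985 column~\cite{Johnson}. De Figueiredo, Meidanis, and
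de Mello~\cite{FMM} conjectured that every class 2 chordal graph, and hence
every class 2 split graph, is neighborhood-overfull. Chen, Fu, and
Ko~\cite{CFK} handled split graphs with $\Delta$ odd, and several subclasses
have been treated for $\Delta$ even~\cite{Couto,Cruz}. When $\Delta$ is
sufficiently large, the split case can be deduced from the recent proof of the
Overfull Conjecture for large graphs by Chen, Folz, and Shan~\cite{CFS},
together with Woodall's bound on the average degree of critical
graphs~\cite{Woodall}. We give a short proof for every $\Delta$.

\begin{thm}\label{thm:split}
A split graph is class 2 if and only if it is neighborhood-overfull.
\end{thm}

Bruhn, Gellert, and Lang~\cite{BGL} conjectured that a graph with treewidth $t$
is class 1 whenever $\Delta\ge t+\sqrt t$, and this threshold is essentially
forced by overfull examples. They proved the fractional version. They also
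lowered Vizing's threshold $2t$ to $2t-1$ for $t\ge4$. We do not settle their
conjecture, but we prove it up to a constant factor in the second term.

\begin{thm}\label{thm:tw}
If $G$ has treewidth $t\ge1$ and $\Delta\ge t+3\sqrt{t/2}+3$, then $G$ is class 1.
\end{thm}

\section{Reducibility Lemmas}\label{sec:red}

Fix a positive integer $h$. A \emph{linear coloring} colors the edges of a graph
with $1,\ldots,h$ so that each color class is a linear forest. An
\emph{$i$-edge} is an edge colored $i$. An \emph{$i$-path} is a component,
possibly a single vertex, of the spanning subgraph formed by the $i$-edges. A
vertex is \emph{open for $i$} if it is incident to at most one $i$-edge. An
uncolored edge can receive color $i$ exactly when its ends are open for $i$ and
lie on different $i$-paths.

Suppose that a graph has a linear coloring, and that $w$ dominates $x$. We give
each of $x$ and $w$ two \emph{ports} of each color, with one exception: if $xw$
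is a $j$-edge, then each gets only one port of color $j$. Each edge at $x$ or
$w$, other than $xw$, occupies its own port, of its own color, at that vertex.
The remaining ports are \emph{empty}.

For each color $j$, we match the ports of $x$ of color $j$ with those of $w$. We
impose a single rule. If $x$ and $w$ are joined by a path of $j$-edges of length
at least 2, then the ports holding its first and last edges must be matched. To
\emph{flip} a matched pair of color $j$ is to exchange the contents of its two
ports. So a $j$-edge $xv$ in the pair becomes a $j$-edge $wv$, and vice versa.
The rule guarantees the following.
\begin{enumerate}
\item[(F)] After any set of flips, each color class is still a linear forest.
Flips do not change whether $x$ and $w$ lie on the same $j$-path. Each other
vertex keeps its degree in each color.
\end{enumerate}
To see this, delete $x$ and $w$ from color class $j$ and consider the remaining
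paths. At most one of them is attached to both $x$ and $w$, and none is if $xw$
is a $j$-edge. Each other path is attached to $\{x,w\}$ by at most one edge.
The path attached to both, if it exists, uses a matched pair. So after any flips
it is still attached once to $x$ and once to $w$. Thus no cycle arises, and (F)
follows.

Next we define the \emph{ladder} that starts at a port of $x$. If the current
port of $x$ is empty, then the ladder ends. Otherwise it holds an edge $xv$, and
$wv$ is also an edge, by domination. We move to the port of $w$ that holds $wv$,
then to the port of $x$ matched with it, and repeat. Each port can be entered
from at most one other port, and an empty port of $w$ is never entered.

Suppose that the starting port $\pi$ is matched with an empty port of $w$. Then
no port repeats, so the ladder ends. To \emph{switch} this ladder, we flip every
pair that contains one of its ports. The net effect is that $xv$ and $wv$ trade
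colors, for each vertex $v$ met by the ladder. By (F), we get a linear coloring
of the same graph, and in it $\pi$ is empty.

\begin{lem}\label{lem:ends}
Suppose that $H$ has no linear coloring, that $x$ is simplicial in $H$, and that
$\vph$ is a linear coloring of $H-xy$ for some edge $xy$. If $y$ and another
neighbor $w$ of $x$ are both open for $i$, then $y$ and $w$ are the ends of an
$i$-path that passes through $x$.
\end{lem}

\begin{proof}
Assume that the conclusion fails. Note that $w$ dominates $x$ in $H-xy$. Since
$w$ is open for $i$, it has an empty port $\rho$ of color $i$. We will switch
the ladder that starts at the port matched with $\rho$. Afterwards both $x$ and
$y$ are open for $i$. So it suffices to choose the matching so that $x$ and $y$
end up on different $i$-paths. We can then color $xy$ with $i$, a contradiction.

Delete $x$ and $w$ from color class $i$, and let $C$ be the component that
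contains $y$. Since $y$ is open for $i$, at most one $i$-edge joins $C$ to
$\{x,w\}$. If there is no such edge, then $C$ is an $i$-path both before and
after the switch, so every allowed matching works. Thus we assume that there is
exactly one such edge, $e$.

If $x$ and $w$ lie on the same $i$-path, then this path also contains $y$,
because of $e$. Its ends are $y$ and $w$, since both are open for $i$. This is
the desired conclusion, so we assume that $x$ and $w$ lie on different
$i$-paths. Now $x$ and $w$ each have two ports of color $i$, and both ways of
matching them are allowed. By (F), the vertices $x$ and $w$ are on different
$i$-paths after the switch. So we need only ensure that $e$ ends up in a port of
$w$. Fix any allowed matching of the ports of the other colors.

\textbf{Case 1: $e$ is incident to $x$.}
Match the port holding $e$ with $\rho$. The switch flips this pair, and so moves
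$e$ to $w$.

\textbf{Case 2: $e$ is incident to $w$.}
Let $\rho'$ be the port holding $e$, and let $\pi_1$ and $\pi_2$ be the ports of
$x$ of color $i$. Follow the ladder from each $\pi_\ell$ until it either ends or
enters a port of $w$ of color $i$. Such a port must be $\rho'$, since $\rho$ is
empty. These two initial segments do not depend on how the ports of color $i$
are matched. They cannot both reach $\rho'$, since the route traced backward
from $\rho'$ is unique, and we stop it at the first port of $x$ of color $i$.
So, by symmetry, the ladder from $\pi_1$ does not reach $\rho'$. Match $\pi_1$
with $\rho$, and $\pi_2$ with $\rho'$. The switch does not flip the second pair,
so $e$ stays at $w$.
\end{proof}

\begin{lem}\label{lem:simplicial}
Let $x$ be a simplicial vertex of a graph $G$ with $\Delta\le2h$. Suppose that
at most one neighbor of $x$ has degree $2h$. If $G-x$ has a linear coloring,
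then so does $G$.
\end{lem}

\begin{proof}
Suppose not. Add the edges at $x$ to $G-x$ one at a time. If $x$ has a neighbor
of degree $2h$, then add the edge to that neighbor last. Let $H$ be the first
graph in this sequence with no linear coloring, and let $xy_0$ be the edge just
added. So $x$ is simplicial in $H$, and $H-xy_0$ has a linear coloring $\vph_0$.
Every $v\in N_H(x)$ has degree at most $2h-1$ in $H-xy_0$. Thus we can fix a
color $c(v)$ for which $v$ is open in $\vph_0$.

We build an infinite sequence of distinct neighbors $y_0,y_1,\ldots$ of $x$,
which is absurd. Along with it we build linear colorings $\vph_j$ of $H-xy_j$.
In $\vph_j$, the edge $xy_\ell$ has color $c(y_\ell)$ for each $\ell<j$, and all
edges other than $xy_0,\ldots,xy_j$ are colored as in $\vph_0$. Hence each
neighbor $v$ of $x$ outside $\{y_0,\ldots,y_{j-1}\}$ is still open for $c(v)$
in $\vph_j$.

Given $\vph_j$, let $i=c(y_j)$. We choose an $i$-edge $xv$ as follows. If $x$
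lies on the $i$-path that contains $y_j$, then let $xv$ be the last edge of its
subpath from $y_j$ to $x$. Otherwise $x$ is incident to two $i$-edges, since we
cannot color $xy_j$ with $i$, and we let $xv$ be either of them. \emph{Step $j$}
uncolors $xv$ and colors $xy_j$ with $i$. In both cases this gives a linear
coloring $\vph_{j+1}$ of $H-xv$, and only color class $i$ changes. We let
$y_{j+1}=v$. It remains to show that $v$ is new.

Clearly $v\ne y_j$. Suppose that $v\in\{y_0,\ldots,y_{j-1}\}$. Since $xv$ is an
$i$-edge in $\vph_j$, we have $c(v)=i$. Let $\ell$ be the least index with
$c(y_\ell)=i$, so $\ell<j$. Consider any $m$ with $\ell<m\le j$ and $c(y_m)=i$.
Both $y_\ell$ and $y_m$ are open for $i$ in $\vph_\ell$. By
Lemma~\ref{lem:ends}, they are the ends of an $i$-path $R$ of $\vph_\ell$ that
passes through $x$. This determines $y_m$, so $m=j$. Thus $v=y_\ell$, and among
steps $0,\ldots,j-1$ only step $\ell$ changes color class $i$.

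The edge that step $\ell$ uncolors lies on the subpath of $R$ from $y_\ell$ to
$x$. So the subpath of $R$ from $y_j$ to $x$ is still colored $i$ in $\vph_j$,
and $xv$ is its last edge. In particular, $xv$ is colored in $\vph_\ell$. But
$xv=xy_\ell$ is uncolored in $\vph_\ell$, a contradiction.
\end{proof}

This completes the proof of the Main Theorem.

\section{The Chromatic Index}\label{sec:index}

In this section, a \emph{$k$-coloring} is a proper edge-coloring with colors
$1,\ldots,k$. A vertex $v$ \emph{sees} a color that appears on one of its edges,
and \emph{misses} every other color. We write $M(v)$ for the set of colors that
$v$ misses. An \emph{$(\alpha,\beta)$-chain} is a component of the subgraph
formed by the edges colored $\alpha$ or $\beta$. Two vertices in the same chain
are \emph{$(\alpha,\beta)$-linked}. To \emph{$(\alpha,\beta)$-swap at $v$} is to
exchange the two colors on the chain containing $v$. We often use the following
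standard fact.
\begin{enumerate}
\item[(K)] Suppose that $H$ has no $k$-coloring. In every $k$-coloring of
$H-xy$, the sets $M(x)$ and $M(y)$ are disjoint. Further, $x$ and $y$ are the
ends of an $(\alpha,c)$-chain for all $\alpha\in M(x)$ and $c\in M(y)$.
\end{enumerate}

Ladders are simpler here, since no choice of matching is needed. Let $\vph$ be a
$k$-coloring of a graph in which $w$ dominates $x$. A color $\gamma_0$ is a
\emph{start} if $w$ misses it, or if $\gamma_0=\vph(wy)$ for some
$y\notin N[x]$. If $x$ misses $\gamma_i$, then we stop. Otherwise let $xv_{i+1}$
be the edge colored $\gamma_i$, and let $\gamma_{i+1}=\vph(wv_{i+1})$. Here
$v_{i+1}\ne w$, since $\gamma_i$ is missing at $w$ or appears on an edge at $w$
other than $wx$. Distinct colors have distinct successors, and a start is never
a successor. So the ladder stops at a color $\beta\in M(x)$, called its
\emph{exit}, and ladders with different starts share no color.

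To \emph{switch} the ladder, we exchange the colors of $xv_i$ and $wv_i$ for
each $i$. If $\gamma_0=\vph(wy)$, then we also replace the edge $wy$ by an edge
$xy$ colored $\gamma_0$. The result is proper, and each vertex other than $x$
and $w$ sees the same colors as before. If $w$ missed $\gamma_0$, then now $x$
misses $\gamma_0$. If instead we moved $wy$, then now $w$ misses $\beta$.

\begin{lem}\label{lem:elem}
Suppose that $\Delta(H)\le k$ and $H$ has no $k$-coloring. Let $xy$ be an edge,
and let $W\subseteq V(H)\setminus\{x,y\}$ be a set of vertices that dominate $x$
in $H-xy$. In every $k$-coloring of $H-xy$, no color is missed by two vertices
of $W\cup\{x,y\}$.
\end{lem}

\begin{proof}
By (K), the vertices $x$ and $y$ miss no common color. We exclude the other
pairs in three steps, each of which applies to every $k$-coloring of $H-xy$.

Suppose that $y$ and some $w\in W$ both miss $c$. Switch the ladder with start
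$c$. Now $x$ and $y$ both miss $c$, contrary to (K).

Suppose that $x$ and some $w\in W$ both miss $\alpha$. Choose $c\in M(y)$. By
(K), the $(\alpha,c)$-chain at $w$ avoids $x$ and $y$. After a swap on it, $w$
and $y$ both miss $c$, contrary to the first step.

Finally, suppose that $w,w'\in W$ both miss $\gamma$. Choose $\alpha\in M(x)$.
By the second step, each of $x$, $w$, and $w'$ misses exactly one of $\alpha$
and $\gamma$. So one of $w$ and $w'$ is not $(\alpha,\gamma)$-linked to $x$.
After a swap there, that vertex and $x$ both miss $\alpha$, contrary to the
second step.
\end{proof}

Our next lemma is modeled on the lemma of Kostochka and Stiebitz for Kierstead
paths with four vertices~\cite[Theorem~3.3]{SSTF}. Their lemma restricts the
color of $wy$. A ladder lets us drop that restriction.

\begin{lem}\label{lem:KS}
Suppose that $\Delta(H)\le k$ and $H$ has no $k$-coloring. Let $\vph$ be a
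$k$-coloring of $H-xy$, let $c\in M(y)$, and let $M=M(x)\cup\{c\}$. Let $w$ be
either $y$ or a neighbor of $y$ that dominates $x$. If $z$ is a neighbor of $w$
with $z\notin N_H[x]$ and $\vph(wz)\in M$, then $z$ misses at most one color
of $M$.
\end{lem}

\begin{proof}
Suppose that $z$ misses two colors of $M$. Let $\alpha\in M(x)$. By (K), if $z$
misses exactly one of $\alpha$ and $c$, then an $(\alpha,c)$-swap at $z$
recolors no edge at $x$ or $y$. All swaps below are of this type, so $M$ never
changes. We always write $\vph$ for the current coloring.

First we arrange that $\vph(wz)=c$. Suppose that $\vph(wz)=\alpha\ne c$. If $z$
sees $c$, then we $(\alpha',c)$-swap at $z$, for some $\alpha'\in M(x)$ that $z$
misses. Now $z$ misses $c$, and an $(\alpha,c)$-swap at $z$ gives $\vph(wz)=c$.
Since $y$ still misses $c$, we have $w\ne y$. Also, $z$ now misses two colors
$\alpha_1,\alpha_2\in M(x)$.

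Let $L$ be the ladder for $x$ and $w$ in $H-xy$ with start $\vph(wy)$, and let
$\beta$ be its exit. Each color of $L$ appears on an edge from $w$ to $N_H(x)$,
so $c$ is not a color of $L$. We claim that $z$ sees $\beta$. Otherwise, switch
$L$ to get a $k$-coloring of $H-wy$ in which $w$ misses $\beta$. Recolor $wz$
with $\beta$ and color $wy$ with $c$. This gives a $k$-coloring of $H$, which
proves the claim.

Thus $\beta\notin\{\alpha_1,\alpha_2\}$. Since $x$ sees every other color of
$L$, no edge of $L$ has a color in $\{c,\alpha_1,\alpha_2\}$. Exactly one edge
of $L$ has color $\beta$, and we call it $wv$ (possibly $v=y$). We now make $z$
miss $\beta$ without changing $L$.

Do an $(\alpha_1,c)$-swap at $z$. Now $\vph(wz)=\alpha_1$, and $z$ misses $c$
and $\alpha_2$. Let $R$ be the $(\beta,c)$-chain at $z$. It is a path that
avoids $x$ and $y$, by (K). We show that it also avoids $w$. Suppose not, and
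consider the coloring $\psi$ of $H-wy$ that we would get by switching $L$. The
edges colored $\beta$ or $c$ are the same in $\psi$ as in $\vph$, except that
$wv$ is replaced by $xv$. So the $(\beta,c)$-chain at $w$ in $\psi$ is a subpath
of $R$, and does not contain $y$. But in $\psi$, the vertex $w$ misses $\beta$
and $y$ misses $c$. This contradicts (K), applied to the edge $wy$.

Hence a swap on $R$ changes neither $L$ nor $\vph(wz)$, and it makes $z$ miss
$\beta$. Follow it with an $(\alpha_2,c)$-swap at $z$, and then an
$(\alpha_1,c)$-swap at $z$. Now $\vph(wz)=c$ again, $L$ is unchanged, and $z$
misses $\beta$. As in the proof of the claim, we get a $k$-coloring of $H$, a
contradiction.
\end{proof}

We also need Plantholt's Theorem~\cite{Plantholt}: a graph with maximum degree
$k$ and exactly $k+1$ vertices is class 2 if and only if it is overfull. (For
odd $k$, this is just the fact that $\chi'(K_{k+1})=k$.)

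\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $G$ be a class 2 split graph, and let $k=\Delta(G)$. Among the split
subgraphs of $G$ with no $k$-coloring, choose $H$ to minimize
$|V(H)|+|E(H)|$. By Vizing's Theorem, $\Delta(H)=k$. It suffices to show that
$|V(H)|\le k+1$. For then $H$ is overfull, by Plantholt's Theorem, and $V(H)$ is
the closed neighborhood in $G$ of a vertex of degree $k$.

Partition $V(H)$ into a maximal clique $Q$ and an independent set $I$. We assume
that $I\ne\emptyset$, since otherwise we are done. Let $q=|Q|$ and $r=k+1-q$.
Each vertex of $Q$ has at most $r$ neighbors in $I$. Choose $x\in I$ of least
degree $d$ in $H$, and let $y$ be a neighbor of $x$. Note that $d\le q-1$.
Suppose that $|V(H)|>k+1$. Then the set $Z=I\setminus\{x\}$ has size $r+j$ for
some $j\ge0$. We count the pairs $(z,\gamma)$ such that $z\in Z$ misses
$\gamma$. In any $k$-coloring of $H-xy$, the number of these pairs is at least
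\begin{equation}\label{eq:lower}
(r+j)k-(rq-d)=jk+r(r-1)+d.
\end{equation}

Since $H-xy$ is split, it has a $k$-coloring. Choose such a coloring and a color
$c\in M(y)$, and let $M=M(x)\cup\{c\}$. We make these choices to maximize the
number of pairs $(z,\gamma)$ with $\gamma\in M$. Exactly $d-2$ colors lie
outside $M$. Each $z\in Z$ has degree at least $d$, so it has an edge $wz$ whose
color is in $M$. Here $w\in Q$, so either $w=y$ or $w$ is a neighbor of $y$ that
dominates $x$. By Lemma~\ref{lem:KS}, each $z\in Z$ misses at most one color of
$M$. So at most $r+j$ pairs have $\gamma\in M$.

Since $|M(x)|=k-d+1\ge r+1$, some $\alpha\in M(x)$ is missed by at most
$(r+j)/(r+1)$ vertices of $Z$, and hence by at most $j$ of them. We claim that
each $\gamma\notin M$ is missed by at most $j+1$ vertices of $Z$. Suppose not.
Let $Z_1$ be the set of vertices in $Z$ that miss $\gamma$ but not $\alpha$, and
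let $Z_2$ be the set of those that miss $\alpha$ but not $\gamma$. Then
$|Z_1|\ge|Z_2|+2$. So the $(\alpha,\gamma)$-chain at some vertex of $Z_1$ has no
end in $Z_2\cup\{x\}$. A swap on this chain keeps $M(x)$, and keeps $c$ missing
at $y$. It increases the number of pairs whose color is in $M$, contrary to our
choice. This proves the claim.

Thus the number of pairs is at most $r+j+(d-2)(j+1)$. Comparing this with
\eqref{eq:lower} gives
\[
j(k-d+1)+(r-1)^2+1\le0,
\]
a contradiction.
\end{proof}

To prove Theorem~\ref{thm:tw}, we replace parts of the graph with standard
pieces that are at least as hard to color. Let $A\subseteq V(H)$. For each
$p\notin A$, let $a(p)=|N(p)\cap A|$, and let $P$ be the set of those $p$ with
$a(p)>0$. For $j\ge1$, form $H(A,j)$ from $H-A$ as follows. Add vertices
$c_1,\ldots,c_N$, where $N$ is the maximum of $j$ and all of the $a(p)$. Make
$c_1,\ldots,c_j$ a clique, and join each $p\in P$ to $c_1,\ldots,c_{a(p)}$. We
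call the new part a \emph{$j$-staircase}. Vertices outside $A$ keep their
degrees. The operation in part (a) of the next lemma is the Kelmans
transformation~\cite{Kelmans}.

\begin{lem}\label{lem:stair}
Let $H$, $A$, and $P$ be as above.
\begin{enumerate}
\item[(a)] Suppose that $H[A]$ consists of a clique on $j$ vertices together
with isolated vertices. If $H(A,j)$ has a $k$-coloring, then so does $H$.
\item[(b)] Suppose that $\Delta(H)\le k$, $|P|\le t+1$, $j\ge2$, and
$j(k-t-j)\ge k-1\ge1$. If $H(A,j-1)$ has a $k$-coloring, then so does $H(A,j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Order $A$ so that the clique comes first. Suppose that $w$ precedes $x$, and
that the set $Y$ of vertices in $P$ adjacent to $x$ but not to $w$ is nonempty.
Form $H'$ by replacing $xy$ with $wy$ for each $y\in Y$. In $H'$, the vertex $w$
dominates $x$. Given a $k$-coloring of $H'$, we switch the ladders that start
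with the colors of the edges $wy$, for all $y\in Y$. These ladders share no
color, so we get a $k$-coloring of $H$.

Each such replacement moves edges to earlier vertices of $A$, so repeating it
eventually stops. At that point we have $H(A,j)$, up to isolated vertices.

(b) We get $H(A,j)$ from $H(A,j-1)$ by adding the edges $c_ic_j$ with $i<j$ (and
the vertex $c_j$, if needed). Add them one at a time. Suppose that adding
$c_ic_j$ is the first step to give a graph with no $k$-coloring. Each of
$c_1,\ldots,c_j$ has degree at most $t+j$, and $t+j<k$. Each $c_\ell$ with
$\ell<j$ and $\ell\ne i$ dominates $c_j$. Apply Lemma~\ref{lem:elem} with
$x=c_j$ and $y=c_i$. It shows that $c_1,\ldots,c_j$ together miss at least
$j(k-t-j)+2>k$ distinct colors, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $k=\Delta$, $s=k-t$, and $m=\floor{s/3}$. Note that $m\ge1$. By hypothesis,
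$(2s-3)(s-3)\ge2(s-3)^2\ge9t$, which rearranges to $2s^2/9\ge k-1$. If
$m+1\le j\le2m$, then $s/3\le j\le 2s/3$. Hence
\begin{equation}\label{eq:j}
j(s-j)\ge 2s^2/9\ge k-1\qquad\text{whenever } m+1\le j\le 2m.
\end{equation}

Take a nice tree decomposition of $G$ with width $t$~\cite{Kloks}. So the root
and the leaves have empty bags. Each non-leaf node either joins two children
with the same bag as its own, or has one child, from whose bag it differs by
introducing or forgetting one vertex. For a node $u$, let $A_u$ be the set of
vertices that appear in bags below $u$ but not in the bag of $u$. All neighbors
of $A_u$ outside $A_u$ lie in the bag of $u$.

We process the nodes from the leaves to the root, and we maintain a
\emph{current graph}. It is formed from $G$ by replacing $A_u$ with its
$m$-staircase, for each processed node $u$ that has no processed parent. Its
maximum degree is at most $k$. We show that if the graph after a step has a
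$k$-coloring, then so does the graph before that step. This suffices, since the
final graph is $K_m$, and $m\le k$. At a leaf we only add a component $K_m$, and
at a node that introduces a vertex nothing changes.

\textbf{Case 1: $u$ joins two children.}
The current graph has a staircase for each child. Add all edges between their
two cliques, to get a clique of size $2m$. Its vertices have degree at most
$t+2m\le k$. By Lemma~\ref{lem:stair}(a), we can replace the two staircases with
one $2m$-staircase. By Lemma~\ref{lem:stair}(b) and \eqref{eq:j}, applied with
$j=2m,\ldots,m+1$, we can replace this with an $m$-staircase.

\textbf{Case 2: $u$ forgets a vertex $y$.}
Let $c_1,\ldots,c_N$ be the staircase of the child. Every neighbor of $y$ lies
in this staircase or in the bag of $u$, which has at most $t$ vertices. We first
show that we can delete all edges $yc_\ell$ with $\ell>m$. Suppose that the
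smaller graph has a $k$-coloring, and add these edges back one at a time.
Suppose that adding $yc_\ell$ is the first step to give a graph with no
$k$-coloring. Each of $c_1,\ldots,c_m$ dominates $c_\ell$ before this step, and
has degree at most $t+m$. Also, $c_\ell$ has degree at most $t$ before this
step. By Lemma~\ref{lem:elem}, the vertices $y,c_\ell,c_1,\ldots,c_m$ together
miss at least $1+s+m(s-m)$ distinct colors. This number exceeds
$(m+1)(s-m-1)+1$, which is at least $k$ by \eqref{eq:j}. This is a
contradiction.

So we delete these edges, and then add each missing edge from $y$ to
$c_1,\ldots,c_m$. Now $y,c_1,\ldots,c_m$ form a clique whose vertices have
degree at most $t+m$. By Lemma~\ref{lem:stair}(a), we can replace
$\{y,c_1,\ldots,c_N\}$ with an $(m+1)$-staircase. By Lemma~\ref{lem:stair}(b)
and \eqref{eq:j}, we can replace this with the $m$-staircase for $A_u$. This
finishes Case 2, and with it the proof.
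\end{proof}

\end{document}
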